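\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Minimal Proportion of Obtuse Triangles in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How few of the triangles spanned by a large set in $\R^d$ can be obtuse? The Danzer--Gr\"unbaum theorem and hypergraph counting show that the proportion is at least of order $4^{-d}$, while constructions based on acute sets achieve the order $2^{-d}$. We close this exponential gap by proving that the minimum lies between $c\,2^{-d}/\log d$ and $6\cdot 2^{-d}$. The same bounds hold for the smallest probability that a random triangle is obtuse. The proof treats the count as a three-input energy and compares one of its two-input potentials with a positive definite kernel.
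\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A recurring theme in discrete geometry is that a large point set cannot avoid a given shape, and must in fact contain it many times. Obtuse triangles are a classical case. Answering a question of Erd\H{o}s, Danzer and Gr\"unbaum \cite{DG} proved that more than $2^d$ points in $\R^d$ always determine an obtuse angle. Let $t_d(n)$ be the smallest number of obtuse triangles spanned by $n$ distinct points of $\R^d$, and put
\begin{equation}\label{e.pd}
p_d=\lim_{n\to\infty} t_d(n)\Big/\binom n3 .
\end{equation}
The limit exists, since averaging over subsets shows that the ratio is nondecreasing. The problem of estimating $p_d$ touches several subjects:

\begin{enumerate}[(i)]
\item Its study in \emph{combinatorial geometry} was begun by Conway, Croft, Erd\H{o}s, and Guy \cite{CCEG}, who obtained the bounds $1/3$ and $4/9$ in the plane. See \cite{FHT} for later work on planar sets.

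\item In \emph{geometric probability}, the chance that a random triangle is obtuse has been computed for many particular distributions, see e.g. \cite{Gu,Ha}. Here one asks for the smallest value it can take.

\item Lower bounds come from \emph{Tur\'an's problem} for hypergraphs. Every $2^d+1$ points contain an obtuse triple, so de Caen's inequality \cite{dC} gives
\begin{equation}\label{e.turan}
p_d\ge \binom{2^d}{2}^{-1}\approx 2\cdot 4^{-d}.
\end{equation}
All high-dimensional lower bounds known to us arise from such counting and have this order. (We recall, without having a reference at hand, a preprint of Cornwell which derives bounds of this type for distributions in $\R^d$.)

\item Upper bounds come from \emph{acute sets}, in which every angle is less than $\pi/2$. After work of Erd\H{o}s and F\"uredi \cite{EF} and Zakharov \cite{Z}, Gerencs\'er and Harangi \cite{GH1} constructed acute sets of size $2^{d-1}+1$. Replacing each point by a small cluster gives $p_d<6\cdot 2^{-d}$. Their construction also shows that sharper upper bounds on the size of acute sets, such as the recent one in \cite{GH2}, cannot change the order in \eqref{e.turan}.
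\end{enumerate}

These estimates leave the exponential rate of decay of $p_d$ undetermined. We prove that the construction has the correct rate. Setting
\begin{equation}\label{e.cd}
c_d=\frac{2^{-d}}{\min\big\{d+1,\ 82\,(\log_2(d+1)+5)\big\}},
\end{equation}
we show that, for all $d\ge2$,
\begin{equation}\label{e.main}
c_d\le p_d<6\cdot 2^{-d}.
\end{equation}
In particular $p_d^{1/d}\to 1/2$, and $p_d$ is determined up to a factor $O(\log d)$. The lower bound improves on \eqref{e.turan} for every $d\ge4$. We do not remove the logarithmic factor, and we obtain nothing new about $p_2$ or $p_3$.

We take the language of three-input energies, and Theorem \ref{t.const}, from the potential theory for multivariate kernels of Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFG}. To study an energy with three inputs, they integrate one input out, apply positive definiteness to the remaining two-input kernel, and return to the original energy by means of its potential, which is constant on the support of a minimizer. In their setting one integrates against the presumed minimizer, and the return step rests on convexity of the energy. We have no candidate minimizer. Instead we integrate against an auxiliary density on the convex hull of the support, and in the return step we use the convexity of slabs.

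Section \ref{sec:back} fixes the notation. In Section \ref{sec:fp} we show that the two-input potential dominates a positive definite kernel, and we bound the energy of that kernel from below. This step is a weighted form of the packing argument of \cite{DG}.

Section \ref{sec:pot} contains the main estimates, which say that the potential of any measure is large somewhere on its support. The uniform density on the convex hull gives Theorem \ref{t.simple}, with the factor $d+1$. Theorem \ref{t.log} reduces this factor to $O(\log d)$ by using a density built from repeated averaging. Following the entropy of such random sums from one scale to the next is a device familiar from the theory of self-similar measures, see \cite{Ga}.

In Section \ref{sec:min} we apply these estimates to minimizers and obtain the lower bound in \eqref{e.main} (Theorem \ref{t.main}), along with a count which is nontrivial as soon as $n>2^d$ (Corollary \ref{c.finite}). Section \ref{sec:ex} is devoted to examples. It gives the upper bound, and it shows that for angles slightly larger than $\pi/2$ the minimal proportion drops to the order $4^{-d}$ (Proposition \ref{p.drop}).

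\section{Background and definitions}\label{sec:back}

We write $|A|$ for the Lebesgue measure of $A\subset\R^d$, and $\log$ for the natural logarithm. Three distinct points form an \emph{obtuse triangle} if one of the angles they determine exceeds $\pi/2$. This includes collinear triples, but the bounds \eqref{e.main} hold equally for sets in general position.

Define a symmetric kernel by setting $K(x,y,z)=1$ if $x,y,z$ form an obtuse triangle or two of them coincide, and $K(x,y,z)=0$ otherwise. In the notation of \cite{BFG}, the energy and the potential of a Borel probability measure $\mu$ are
\[
I_K(\mu)=\iiint K(x,y,z)\,d\mu(x)\,d\mu(y)\,d\mu(z),\qquad
U_K^{\mu^2}(z)=\iint K(x,y,z)\,d\mu(x)\,d\mu(y).
\]
The energy $I_\Gamma(\mu)$ of a two-input kernel $\Gamma$ is the corresponding double integral. If $\mu$ has no atoms, $I_K(\mu)$ is the probability that three independent points with law $\mu$ form an obtuse triangle.

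We need the following fact only for finite $\Omega$, where it is the Lagrange multiplier rule, used in this way since Motzkin and Straus \cite{MS}.

\begin{theorem}[{\cite[Theorem 4.1]{BFG}}]\label{t.const}
Let $\Omega$ be a compact metric space and $H:\Omega^3\to\R$ a continuous symmetric kernel. If $\mu$ minimizes $I_H$ among the probability measures on $\Omega$, then $U_H^{\mu^2}=I_H(\mu)$ on $\supp\mu$.
\end{theorem}

For $x\ne y$, consider the affine function $\ell_{xy}(z)=\langle z-x,y-x\rangle/\|y-x\|^2$, which equals $0$ at $x$ and $1$ at $y$. For $\tau\ge0$ we define the slabs
\[
\Sigma^\tau(x,y)=\{z\in\R^d:\ -\tau\le \ell_{xy}(z)\le 1+\tau\},\qquad \Sigma^\tau(x,x)=\varnothing .
\]

\begin{definition}
Let $\mu$ be a finitely supported probability measure on $\R^d$. Its \emph{slab potentials} are the functions
\[
N^\tau_\mu(z)=(\mu\otimes\mu)\big\{(x,y):\ z\notin\Sigma^\tau(x,y)\big\},\qquad z\in\R^d .
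\]
We omit $\tau$ when it is zero, and we put $M(\mu)=\max_{z\in\supp\mu}N_\mu(z)$.
\end{definition}

If $x\neq y$ and $z\notin\Sigma(x,y)$, the triangle $xyz$ is obtuse at $x$ or at $y$. Therefore
\begin{equation}\label{e.NU}
N_\mu^\tau\le N_\mu\le U_K^{\mu^2}.
\end{equation}

For a random vector $Z$ with a bounded, compactly supported density $f$, let $h(Z)=-\int f\log f$ be its entropy. We have $h(\lambda Z)=h(Z)+d\log\lambda$ for $\lambda>0$. Jensen's inequality gives
\begin{equation}\label{e.gibbs}
h(Z)\le-\E\log q(Z)\quad\text{for every probability density } q .
\end{equation}
In particular, $h(Z)\le\log|A|$ if $Z$ takes its values in $A$.

\section{First principles}\label{sec:fp}

Throughout Sections \ref{sec:fp} and \ref{sec:pot}, $\mu$ is a finitely supported probability measure on $\R^d$, $d\ge1$, and $C=\conv(\supp\mu)$. We abbreviate $N^\tau=N^\tau_\mu$ and $M=M(\mu)$.

\subsection{Bounds on the convex hull}
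The slab potential is not convex. The next lemma still allows us to control it on $C$ by its values on the support.

\begin{lemma}\label{l.hull}
If $z\in\conv\{z_1,\dots,z_k\}$, then $N(z)\le N(z_1)+\dots+N(z_k)$. Consequently, $N\le(d+1)M$ on $C$.
\end{lemma}

\begin{proof}
Each set $\Sigma(x,y)$ is convex, so if it misses $z$, it misses some $z_i$. Integrating over $(x,y)$ proves the first claim. The second follows from Carath\'eodory's theorem.
\end{proof}

\subsection{A positive definite kernel}
Let $Z$ have a bounded, compactly supported density $f$. Fix $\tau\ge0$, put $s=1+2\tau$, and define
\begin{equation}\label{e.gamma}
\Gamma(x,y)=\int_{\R^d}\min\{f(w-sx),\,f(w-sy)\}\,dw .
\end{equation}
This kernel is positive definite, because $\min\{a,b\}=\int_0^\infty \mathbf 1_{\{a>t\}}\mathbf 1_{\{b>t\}}\,dt$ for $a,b\ge0$. It lies below the two-input kernel obtained by integrating out the variable $z$.

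\begin{lemma}\label{l.dom}
For all $x,y\in\R^d$ we have $\mathbb P\big(Z\notin\Sigma^\tau(x,y)\big)\ge\Gamma(x,y)$. Hence $\E N^\tau(Z)\ge I_\Gamma(\mu)$.
\end{lemma}

\begin{proof}
If $x=y$, both sides equal $1$. Otherwise write $\ell=\ell_{xy}$ and $z'=z+s(y-x)$, so that $\ell(z')=\ell(z)+s$ and
\[
\Gamma(x,y)=\int_{\R^d}\min\{f(z),f(z')\}\,dz .
\]
Where $\ell(z)<-\tau$, we bound the integrand by $f(z)$. Where $\ell(z)>-\tau$, we have $\ell(z')>1+\tau$ and bound it by $f(z')$. This gives $\Gamma(x,y)\le \mathbb P(\ell(Z)<-\tau)+\mathbb P(\ell(Z)>1+\tau)$. The second claim follows by integration in $x$ and $y$.
\end{proof}

We shall use two lower bounds for the energy of $\Gamma$. The first comes from writing it as the integral of a square.

\begin{proposition}\label{p.unif}
Suppose that $|C|>0$ and that $Z$ is uniformly distributed on $C$. Then $\E N(Z)\ge2^{-d}$.
\end{proposition}

\begin{proof}
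Take $\tau=0$ and $f=\mathbf 1_C/|C|$. The function $\psi(w)=\int\mathbf 1_C(w-x)\,d\mu(x)$ has integral $|C|$ and vanishes outside $C+C=2C$. By the Cauchy--Schwarz inequality,
\[
I_\Gamma(\mu)=\frac1{|C|}\int_{\R^d}\psi^2\ge\frac{|C|}{|2C|}=2^{-d},
\]
and Lemma \ref{l.dom} applies.
\end{proof}

The second holds for an arbitrary density, with entropy taking the place of volume.

\begin{proposition}\label{p.entropy}
Let $Y$ have law $\mu$ and be independent of $Z$, and let $s=1+2\tau$. Then
\[
\E N^\tau(Z)\ge\exp\big(h(Z)-h(sY+Z)-1\big).
\]
\end{proposition}

\begin{proof}
We first show that every $g\ge0$ with $\int g\,d\mu=1$ satisfies
\begin{equation}\label{e.min}
\iint\min\{g(x),g(y)\}\,d\mu(x)\,d\mu(y)\ge\exp\Big(-1-\int g\log g\,d\mu\Big).
\end{equation}
For $x\in\supp\mu$ put $r(x)=\mu\{y:g(y)\ge g(x)\}$, and let $\beta=\int gr\,d\mu>0$. The left side of \eqref{e.min} is at least $\beta$.

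We have $\mu\{r\le t\}\le t$ for $t\ge 0$. Indeed, if $x_0$ minimizes $g$ on this set, then the set is contained in $\{g\ge g(x_0)\}$, whose measure is $r(x_0)\le t$. It follows that $\int e^{-r/\beta}\,d\mu\le\int_0^1e^{-t/\beta}\,dt\le\beta$. Jensen's inequality for the probability measure $g\,d\mu$ now gives
\[
-1-\int g\log g\,d\mu=\int_{\{g>0\}} g\log\frac{e^{-r/\beta}}{g}\,d\mu\le\log\beta,
\]
which proves \eqref{e.min}.

Let $\varphi(w)=\int f(w-sx)\,d\mu(x)$ be the density of $sY+Z$. Where $\varphi(w)>0$, we apply \eqref{e.min} to $g_w(x)=f(w-sx)/\varphi(w)$. Using Jensen's inequality once more, we obtain
\[
I_\Gamma(\mu)\ge\int\varphi(w)\exp\Big(-1-\int g_w\log g_w\,d\mu\Big)dw
\ge\exp\Big(-1-\iint f(w-sx)\log\frac{f(w-sx)}{\varphi(w)}\,d\mu(x)\,dw\Big).
\]
The last double integral equals $h(sY+Z)-h(Z)$, and Lemma \ref{l.dom} finishes the proof.
\end{proof}

\section{The potential on the support}\label{sec:pot}

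We now bound $M$ from below. Both bounds of this section decrease with $d$, and $M$ does not change when $\R^d$ is replaced by the affine hull of $\supp\mu$. Also, $M=1$ for a point mass. We may therefore assume in all proofs that $|C|>0$.

\subsection{The uniform density}
Lemma \ref{l.hull} and Proposition \ref{p.unif} give $(d+1)M\ge\E N(Z)\ge2^{-d}$, which already has the correct exponential order.

\begin{theorem}\label{t.simple}
Every finitely supported probability measure $\mu$ on $\R^d$ satisfies $M(\mu)\ge 2^{-d}/(d+1)$.
\end{theorem}

\subsection{Repeated averaging}
The factor $d+1$ appears because a point of $C$ may depend on $d+1$ points of the support. We shall construct random points which depend, up to a small error, on only $O(\log d)$ of them. For the rest of the section, set
\[
\tau=\frac1d,\qquad s=1+\frac2d,\qquad \rho=\frac1{1+s}<\frac12,\qquad a=\lceil\log_2(d+1)\rceil+4 .
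\]
Let $Z_0$ be uniform on $C$, let $Y_1,Y_2,\dots$ have law $\mu$, and let all of these be independent. Define
\[
Z_{k+1}=(1-\rho)Y_{k+1}+\rho Z_k,\qquad h_k=h(Z_k).
\]
Each $Z_k$ takes values in $C$ and has a bounded density, so $h_k\le h_0=\log|C|$. For $1\le j\le k$ we can write
\begin{equation}\label{e.split}
Z_k=(1-\rho^j)V+\rho^jZ_{k-j}\quad\text{with}\quad V\in\conv\{Y_{k-j+1},\dots,Y_k\}.
\end{equation}

\begin{lemma}\label{l.step}
For every $k\ge0$ we have $\E N^\tau(Z_k)\ge e^{-2}\,2^{-d}\,e^{h_k-h_{k+1}}$.
\end{lemma}

\begin{proof}
Since $sY_{k+1}+Z_k=(1+s)Z_{k+1}$, the entropy of this sum is $h_{k+1}+d\log(1+s)$. Now apply Proposition \ref{p.entropy} and note that $(1+s)^d=2^d(1+1/d)^d\le e\,2^d$.
\end{proof}

The term $\rho^jZ_{k-j}$ in \eqref{e.split} is negligible for a given slab unless that slab is much thinner than $C$. Accordingly, we call a pair $(x,y)$ \emph{narrow} if $x\ne y$ and
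\[
\max_C\ell_{xy}-\min_C\ell_{xy}>2^{2a+1}.
\]
If there were many narrow pairs, the entropy $h_k$ would fall faster than Lemma \ref{l.step} permits.

\begin{lemma}\label{l.narrow}
If $M\le2^{-d}$, then the set of narrow pairs has $(\mu\otimes\mu)$-measure at most $8aM$.
\end{lemma}

\begin{proof}
Suppose that its measure exceeds $8aM$, and put $m=4a$.

\emph{Choice of slabs.} Let $b(x,y)=\mu(\R^d\setminus\Sigma(x,y))$. Since $\iint b\,d\mu\,d\mu=\int N\,d\mu\le M$, the pairs with $b>1/(4a)$ have measure at most $4aM$. Fix $v_0\in\supp\mu$, and suppose that $v_0,\dots,v_{i-1}\in\supp\mu$ have been chosen, where $1\le i\le m$. The pairs whose slab misses one of these points have measure at most $iM\le4aM$. Hence there is a narrow pair whose slab $\Sigma_i$ satisfies
\begin{equation}\label{e.choice}
\mu(\R^d\setminus\Sigma_i)\le\frac1{4a},\qquad v_0,\dots,v_{i-1}\in\Sigma_i .
\end{equation}
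Let $\ell$ be the affine function of this pair. Choose $v_i\in\supp\mu$ at which $|\ell-\ell(v_0)|$ attains its maximum over $C$. This maximum exceeds $4^a$, while $|\ell-\ell(v_0)|\le1$ on $\Sigma_i$. Thus $L_i=(\ell-\ell(v_0))/(\ell(v_i)-\ell(v_0))$ satisfies
\begin{equation}\label{e.Li}
L_i(v_0)=0,\qquad L_i(v_i)=1,\qquad |L_i|\le1\ \text{ on } C,\qquad |L_i|\le4^{-a}\ \text{ on }\Sigma_i .
\end{equation}

\emph{A volume estimate.} Put $\eta=2\cdot4^{-a}$, and for $J\subset\{1,\dots,m\}$ let
\[
P_J=\{z\in C:\ |L_i(z)|\le\eta\ \text{ for all } i\in J\}.
\]
This is a convex body, since it contains all points of $C$ close to $v_0$. We claim that
\begin{equation}\label{e.vol}
|P_J|\le 2^{-(a+2)\#J}\,|C| .
\end{equation}

Let $P$ be any convex body on which an affine function $L$ takes the values $0$ and $1$. Let $A(t)$ be the density of the image under $L$ of Lebesgue measure on $P$. Consider the two cones over the section $P\cap\{L=t\}$ with apexes at points where $L$ is smallest and largest. They lie in $P$, have disjoint interiors, and have total volume at least $A(t)/d$. Hence $A(t)\le d|P|$, and $|P\cap\{|L|\le\eta\}|\le2\eta d\,|P|$.

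Now add the indices to $J$ in decreasing order. If $i$ is smaller than every element of $J$, then $v_0,v_i\in P_J$ by \eqref{e.choice} and \eqref{e.Li}. The previous paragraph, with $P=P_J$ and $L=L_i$, gives $|P_{J\cup\{i\}}|\le2\eta d\,|P_J|$. As $d\le2^{a-4}$, we have $2\eta d\le2^{-a-2}$, and \eqref{e.vol} follows.

\emph{Loss of entropy.} Let $\mathbf J$ be the random set of indices $i$ for which $Y_1,\dots,Y_{2a}$ all lie in $\Sigma_i$. By \eqref{e.choice}, each index belongs to $\mathbf J$ with probability at least $1/2$, so $\E\,\#\mathbf J\ge2a$. For $i\in\mathbf J$, relations \eqref{e.split} and \eqref{e.Li} give $|L_i(Z_{2a})|\le4^{-a}+\rho^{2a}\le\eta$. In other words, $Z_{2a}\in P_{\mathbf J}$. Applying \eqref{e.gibbs} with $q=2^{-m}\sum_J\mathbf 1_{P_J}/|P_J|$, and then \eqref{e.vol}, we find
\begin{equation}\label{e.loss}
h_{2a}\le m\log2+\E\log|P_{\mathbf J}|\le h_0+4a\log2-2a(a+2)\log2=h_0-2a^2\log2 .
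\end{equation}

On the other hand, $\E N^\tau(Z_k)\le(d+1)M\le(d+1)2^{-d}$ by Lemma \ref{l.hull}. Lemma \ref{l.step} therefore shows that, for every $k$,
\[
h_k-h_{k+1}\le2+\log(d+1)\le2+(a-4)\log2<a\log2 .
\]
Summing over $0\le k<2a$ contradicts \eqref{e.loss}.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{t.log}
Every finitely supported probability measure $\mu$ on $\R^d$ satisfies
\[
M(\mu)\ge\frac{2^{-d}}{82\,(\log_2(d+1)+5)} .
\]
\end{theorem}

\begin{proof}
We may assume that $M\le2^{-d}$. Let $k\ge3a$. Suppose that the pair $(x,y)$ is not narrow and that the $3a$ points $Y_{k-3a+1},\dots,Y_k$ lie in $\Sigma(x,y)$; in particular $x\ne y$. The point $V$ given by \eqref{e.split} with $j=3a$ then satisfies $0\le\ell_{xy}(V)\le1$, and
\[
|\ell_{xy}(Z_k)-\ell_{xy}(V)|\le\rho^{3a}\,2^{2a+1}\le2^{1-a}\le\tau .
\]
So $Z_k\in\Sigma^\tau(x,y)$. Consequently, a slab $\Sigma^\tau(x,y)$ can miss $Z_k$ only if the pair is narrow or $\Sigma(x,y)$ misses one of these $3a$ points of the support. By Lemma \ref{l.narrow},
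\[
\E N^\tau(Z_k)\le8aM+3aM=11aM\qquad\text{for all } k\ge3a .
\]
The sequence $h_k$ is bounded above, so $\sup_{k\ge3a}(h_k-h_{k+1})\ge0$. Lemma \ref{l.step} now yields $11aM\ge e^{-2}2^{-d}$. It remains to note that $11e^2<82$ and $a\le\log_2(d+1)+5$.
\end{proof}

Orthogonality played no role in Sections \ref{sec:fp} and \ref{sec:pot}. Theorems \ref{t.simple} and \ref{t.log} hold, with the same proofs, if each $\ell_{xy}$ is an arbitrary affine function with $\ell_{xy}(x)=0$ and $\ell_{xy}(y)=1$. They thus also give a counting version of the bound of \cite{DG} for antipodal sets.

\section{Minimizers of the energy functional}\label{sec:min}

So far we have found one point at which the potential is large, and that point might carry almost no mass. For a minimizer this does not matter, because the potential is the same at all points of the support.

\begin{theorem}\label{t.main}
Let $c_d$ be given by \eqref{e.cd}. Then $I_K(\mu)\ge c_d$ for every Borel probability measure $\mu$ on $\R^d$. Moreover,
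\[
t_d(n)\ge\frac{c_d}{6}\,n^3-\frac{n^2}{2},
\]
and so $p_d\ge c_d$.
\end{theorem}

\begin{proof}
Let $\Omega\subset\R^d$ be finite, and let $\mu_*$ minimize $I_K$ among the probability measures on $\Omega$. By Theorem \ref{t.const} and \eqref{e.NU},
\[
I_K(\mu_*)=\max_{z\in\supp\mu_*}U_K^{\mu_*^2}(z)\ge M(\mu_*),
\]
and $M(\mu_*)\ge c_d$ by Theorems \ref{t.simple} and \ref{t.log}. This proves that $I_K(\mu)\ge c_d$ whenever $\mu$ has finite support.

Among the $n^3$ ordered triples of indices from $\{1,\dots,n\}$, at most $3n^2$ contain a repetition. If $n$ distinct points span $t$ obtuse triangles, the uniform measure on them therefore has energy at most $(6t+3n^2)/n^3$. This gives the bound on $t_d(n)$.

Finally, let $\mu$ be arbitrary, and let $\mu_n$ be the empirical measure of $n$ independent points with law $\mu$. The same count shows that $c_d\le\E I_K(\mu_n)\le I_K(\mu)+3/n$. Let $n\to\infty$.
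\end{proof}

For smaller sets it is better to delete points one at a time. The resulting inequality contains the Danzer--Gr\"unbaum theorem as the case $n=2^d+1$.

\begin{corollary}\label{c.finite}
For all $n>2^d$,
\[
t_d(n)\ge\frac{(n-2^d)(n-2^d+1)(2n+2^d+1)}{12\,(d+1)\,2^d} .
\]
\end{corollary}

\begin{proof}
Let $S$ be a set of $k>2^d$ points, and let $\mu$ be the uniform measure on $S$. Denote by $D(z)$ the number of unordered pairs of distinct points of $S$ whose slab misses $z$, so that $N_\mu(z)=1/k+2D(z)/k^2$. Proposition \ref{p.unif}, applied in the affine hull of $S$, gives a point $z\in\conv S$ with $N_\mu(z)\ge2^{-d}$, that is, with $D(z)\ge k(k-2^d)/2^{d+1}$.

The proof of Lemma \ref{l.hull} applies to $D$. Hence some $v\in S$ satisfies
\[
D(v)\ge\frac{k(k-2^d)}{(d+1)\,2^{d+1}} .
\]
Each pair counted by $D(v)$ forms an obtuse triangle with $v$. We delete $v$, repeat the argument, and sum these bounds over $2^d<k\le n$.
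\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Clusters around an acute set}
The upper bound in \eqref{e.main} is an immediate consequence of the theorem of Gerencs\'er and Harangi \cite{GH1} that $\R^d$, $d\ge2$, contains an acute set of $2^{d-1}+1$ points.

\begin{proposition}\label{p.upper}
For $d\ge2$ we have $p_d<6\cdot2^{-d}$, and there is an absolutely continuous probability measure $\mu$ with $I_K(\mu)<6\cdot2^{-d}$.
\end{proposition}

\begin{proof}
Take an acute set of $m=2^{d-1}+1$ points, and surround them by disjoint balls of equal radius. If the radius is small, any three points from three different balls form an acute triangle. Let $\mu$ be uniform on the union of the balls. Then
\[
I_K(\mu)\le1-\frac{(m-1)(m-2)}{m^2}<\frac3m<6\cdot2^{-d}.
\]
A sample of $n$ independent points with law $\mu$ is almost surely in general position, and its expected proportion of obtuse triangles is $I_K(\mu)$. Hence $p_d\le I_K(\mu)$.
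\end{proof}

\subsection{Angles beyond the right angle}
For $\pi/2<\alpha<\pi$, define $p_d(\alpha)$ as in \eqref{e.pd}, counting only the triangles with an angle greater than $\alpha$. We show that Theorem \ref{t.main} fails for these quantities in high dimensions, however close $\alpha$ is to $\pi/2$. First we record a compactness statement, for which we claim no novelty.

\begin{lemma}\label{l.eps}
For every $d\ge1$ there is $\varepsilon_d>0$ such that any $2^d+1$ distinct points of $\R^d$ determine an angle greater than $\pi/2+\varepsilon_d$.
\end{lemma}

\begin{proof}
Let $d$ be the smallest dimension in which this fails. Take a sequence of sets of $2^d+1$ points, each of diameter $1$ and containing the origin, with all angles at most $\pi/2+o(1)$. We may assume that each of the points converges. The distinct limits span an affine subspace of some dimension $k\ge1$, parallel to a linear subspace $W$. They determine no obtuse angle, so there are at most $2^k$ of them by \cite{DG}. Hence at least $2^{d-k}+1$ of the points have a common limit.

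Let $x,y$ be two points of this cluster, and let $z$ be a point with a different limit. The angle of $xyz$ at $z$ tends to $0$, so the other two angles tend to $\pi/2$. It follows that the projection of $(x-y)/\|x-y\|$ onto $W$ tends to $0$. This is impossible if $k=d$. If $k<d$, the projection of the cluster onto $W^\perp$ is eventually injective and changes its angles by $o(1)$. This contradicts the minimality of $d$.
\end{proof}

\begin{proposition}\label{p.drop}
If $\pi/2<\alpha\le\pi/2+\varepsilon_d$, then
\[
\binom{2^d}{2}^{-1}\le p_d(\alpha)\le4^{1-d}.
\]
\end{proposition}

\begin{proof}
De Caen's inequality \cite{dC} implies that a family of triples on $n$ points, such that every $k$ points contain a member of the family, has at least $(1-o(1))\binom n3/\binom{k-1}2$ members as $n\to\infty$. With $k=2^d+1$, Lemma \ref{l.eps} gives the lower bound.

For the upper bound, distribute the points evenly among the $2^{d-1}$ segments which make up $\{0,1\}^{d-1}\times[0,\delta]$. A triangle whose vertices do not all lie on one segment has angles at most $\pi/2+O(\delta)$, which is less than $\alpha$ for small $\delta$. The proportion of the remaining triples tends to $4^{1-d}$.
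\end{proof}

The two bounds in Proposition \ref{p.drop} differ by a factor of less than $2$. Thus hypergraph counting gives the correct order just above the right angle, while at the right angle itself the minimal proportion is larger by a factor of at least $c\,2^d/\log d$, with $c>0$ an absolute constant. We do not know whether $2^dp_d$ is bounded away from zero.

\end{document}
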